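\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FamilyF}{\mathscr{F}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}
\title[Loop Problems of Completely Simple Semigroups]{The Loop Problem for Completely Simple \\ Semigroups: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kambites showed that the loop problem of a finitely generated completely
simple semigroup lies in a family of languages closed under rational
transduction and Kleene closure if and only if the word problems of its
maximal subgroups do, and so extended the Muller--Schupp theorem to these
semigroups. We give a short, coordinate-free proof, based on the fact that
left multiplication carries paths to paths. The same method determines the
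loop problem up to rational equivalence, and shows that concatenation can
take the place of Kleene closure.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

The words which represent the identity in a finitely generated group form a
language, the \textit{word problem}, from which much can be learned about the
group. It is regular just when the group is finite \cite{Anisimov71}, and
context-free just when the group is virtually free \cite{Muller83,Dunwoody85}.
Kambites \cite{KambitesLoop} introduced a counterpart for semigroups, the
\textit{loop problem}, which records the closed walks in the Cayley graph when
edges may be crossed in either direction. His main theorem
\cite[Theorems~5.5 and~5.6]{KambitesLoop} reduces the loop problem of a
completely simple semigroup to the word problem of a maximal subgroup. It
yields a description of the completely simple semigroups with context-free
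loop problem \cite[Theorem~6.3]{KambitesLoop}.

The original proof works in Rees matrix coordinates. In one direction, a
transducer is written down from the sandwich matrix and checked by two
inductions on path length, each divided into cases according to the sign of
the last edge. The other direction uses a ``Zig Zag Lemma'' and a procedure
for moving the vertices of a loop into the subgroup one at a time. The proof
also needs results on change of generators, and a finite generation theorem of
Ay\i k and Ru\v{s}kuc \cite{Ayik99}. The only other proof we know, in
\cite{KambitesRees}, refines the same arguments so as to treat general Rees
matrix semigroups, which we do not consider.

Our aim is to prove the theorem without this apparatus. We move the base point
of the loops from the adjoined identity to an idempotent $e$. Left
multiplication by $e$ folds the whole graph onto the right ideal $eS$, and a
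second left multiplication recovers the original loops. Left multiplication by
the group $eSe$ then reduces $eS$ to a finite graph, which is already a
transducer. Finite generation of the subgroups and independence of the
generators come out as consequences. The only structure theory we use is the
textbook property \eqref{eq_cs} below.

The tools have precedents. Our two opening lemmas are one-line observations
which appear in essence as \cite[Corollary~4.2 and Lemma~4.4]{KambitesLoop}.
The action of a maximal subgroup on the graph of its $\mathscr{R}$-class has
been exploited by Steinberg \cite{Steinberg09} and by Gray and Kambites
\cite{Gray09}. Encoding a free action by a finite graph with group labels is
the idea behind Reidemeister--Schreier rewriting and voltage graphs
\cite{Gross87}; Rodaro \cite{Rodaro23} uses finite quotients in a similar way
to study the languages of inverse graphs. Our finite graph does for a single
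right ideal what the transducer of \cite{KambitesLoop} does for the whole
semigroup. What we add is the change of base point
(Proposition~\ref{prop_base}), the resulting short proof, and a sharper
statement (Theorem~\ref{thm_sharp}) which is not in
\cite{KambitesLoop,KambitesRees}.

There are four further sections. Section~\ref{sec_autos} fixes the
definitions, and Section~\ref{sec_basic} records two basic properties of the
loop automaton. The main theorem is proved in Section~\ref{sec_cs}.
Section~\ref{sec_correspond} deduces the context-free case and gives the
sharper statement.

\section{Automata and the Loop Problem}\label{sec_autos}

Alphabets are finite, $\epsilon$ is the empty word, and maps are written on the
right. The \textit{Kleene closure} $A^*$ of a language $A$ is the submonoid
which it generates. A \textit{transducer} is a finite directed graph with edge
labels in a product $X^* \times Y^*$ of free monoids, an initial vertex, and a
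set of terminal vertices. Labels are multiplied along paths. The
\textit{image} of $A \subseteq X^*$ consists of the words $w$ such that, for
some $\xi \in A$, the pair $(\xi,w)$ labels a path from the initial vertex to a
terminal one. Such an image is a \textit{rational transduction} of $A$, and
languages which are rational transductions of one another are
\textit{rationally equivalent}. If $B$ is a rational transduction of $A$ and
$C$ is regular, then $B \cap C$ is again a rational transduction of $A$: one
runs a finite automaton for $C$ on the output \cite[Chapter~III]{Berstel79}.

Let $S$ be a semigroup and $\tau : Y^+ \to S$ a \textit{choice of generators},
that is, a surjective morphism. When a letter $y \in Y$ is used as an element
of $S$, it stands for $y\tau$. Let $S^1$ be $S$ with a new identity $1$
adjoined, and let $\hat Y = Y \cup \lbrace \ol{y} \mid y \in Y \rbrace$. The
\textit{loop automaton} $\hat\Gamma$ has vertex set $S^1$ and, for all
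$p \in S^1$ and $y \in Y$, the edges
$$p \xrightarrow{\ y\ } py \qquad \text{and} \qquad py \xrightarrow{\ \ol{y}\ } p,$$
called \textit{positive} and \textit{negative} respectively. A \textit{loop} is
a closed path, and the \textit{loop problem} $L \subseteq \hat Y^*$ is the set
of labels of loops at $1$. Since no product $py$ equals $1$, every edge leaving
$1$ is positive and every edge entering $1$ is negative. For
$v = y_1 \dots y_m \in Y^+$ we put $\ol{v} = \ol{y_m} \dots \ol{y_1}$.

A monoid $M$ also has a loop problem for each choice of monoid generators
$\sigma : X^* \to M$, defined in the same way with $M$ in place of $S^1$. If
$M$ is a group, its \textit{word problem} is the set of words which $\sigma$
maps to the identity.

\section{Basic Properties}\label{sec_basic}

\begin{lemma}\label{lem_positive}
For $u, v \in Y^+$ we have $u\ol{v} \in L$ if and only if $u\tau = v\tau$.
\end{lemma}
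\begin{proof}
The unique path labelled $u$ which starts at $1$ ends at $u\tau$, and the
unique path labelled $\ol{v}$ which ends at $1$ starts at $v\tau$.
\end{proof}

\begin{lemma}\label{lem_left}
Multiplying every vertex of a path in $\hat\Gamma$ on the left by $s \in S$
gives a path with the same label.
\end{lemma}
\begin{proof}
If $py = q$ then $(sp)y = sq$.
\end{proof}

We call this operation \textit{multiplying the path by $s$}.

\section{Groups and Completely Simple Semigroups}\label{sec_cs}

A semigroup $S$ is \textit{completely simple} if it has no proper ideal and
contains a primitive idempotent. Such a semigroup satisfies
\begin{equation}\label{eq_cs}
s \in stS \quad \text{and} \quad s \in Sts \qquad \text{for all } s,t \in S.
\end{equation}
This is standard \cite[Chapter~3]{Howie95}, and can be read off from the
multiplication rule of a Rees matrix semigroup. In particular $s \in sS = stS$.
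If $e$ is idempotent and $g \in eSe$, then \eqref{eq_cs} gives $e = gr$ for
some $r \in S$, whence $e = g(ere)$. So $eSe$ is a group. It contains every
subgroup with identity $e$, so the groups of this form are the maximal
subgroups of $S$.

From now on $S$ is a finitely generated completely simple semigroup, with loop
automaton $\hat\Gamma$ and loop problem $L$ for an arbitrary choice of
generators $\tau : Y^+ \to S$. We fix any idempotent $e$ and put $G = eSe$. We
write $W$ for the word problem of $G$ with respect to an arbitrary finite
choice of generators $\sigma : X^* \to G$; Proposition~\ref{prop_quotient} will
show that such choices exist.

To recover $W$ from $L$, the loops of Lemma~\ref{lem_positive} are enough.

\begin{theorem}\label{thm_down}
The language $W$ is a rational transduction of $L$.
\end{theorem}
\begin{proof}
Choose $v \in Y^+$ representing $e$, and a morphism $\varphi : X^* \to Y^*$
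sending each $x \in X$ to a word representing $x\sigma$. By
Lemma~\ref{lem_positive}, a word $\xi \in X^*$ lies in $W$ if and only if
$v(\xi\varphi)\ol{v} \in L$. So $W$ is the image of $L$ under the transducer
consisting of an edge labelled $(v,\epsilon)$ followed by an edge labelled
$(\ol{v},\epsilon)$, with an edge labelled $(x\varphi,x)$ from the middle
vertex to itself for each $x \in X$.
\end{proof}

For the converse we change the base point. Let $\Lambda$ be the set of labels
of loops at $e$ in $\hat\Gamma$, and let $C$ be the regular language
$$C \ = \ \lbrace y u \ol{z} \mid y,z \in Y, \ u \in \hat Y^*, \ yS = zS \rbrace .$$

\begin{proposition}\label{prop_base}
$L = (\Lambda \cap C)^*$.
\end{proposition}
\begin{proof}
A loop at $1$ is a concatenation of non-empty loops which meet $1$ only at
their ends. Any one of these has a label $yu\ol{z}$, where $u$ labels a path
from $y$ to $z$ within $S$. Adjacent vertices $p,q \in S$ satisfy $pS = qS$ by
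\eqref{eq_cs}, so $yu\ol{z} \in C$. Multiplying the loop by $e$ shows that
$yu\ol{z} \in \Lambda$.

Conversely, let $yu\ol{z} \in \Lambda \cap C$, so that $u$ labels a path from
$ey$ to $ez$. By \eqref{eq_cs} there is $s \in S$ with $sey = y$, and then
$sez = z$ because $z \in yS$. Multiplying the path by $s$ gives a path from $y$
to $z$ labelled $u$, so $yu\ol{z} \in L$. As $L$ is a submonoid of $\hat Y^*$,
the result follows.
\end{proof}

\begin{proposition}\label{prop_quotient}
The group $G$ is finitely generated, and $\Lambda$ is a rational transduction
of $W$.
\end{proposition}
\begin{proof}
Let $T = \lbrace e \rbrace \cup \lbrace ey \mid y \in Y \rbrace$. Then
$eS = GT$: an element of $eS$ has the form $ery$ with $r \in S^1$ and
$y \in Y$, and writing $y = sey$ as before gives $ery = (erse)(ey)$.

Let $Q$ be the graph on $T$ which has an edge from $t$ to $t'$ labelled
$(g,a) \in G \times \hat Y$ whenever $\hat\Gamma$ has an edge from $t$ to $gt'$
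labelled $a$. This condition says that $ty = gt'$ (if $a = y$) or $t = gt'y$
(if $a = \ol{y}$). Right multiplication by $e$ turns it into an equation in the
group $G$, which determines $g$ from $t$, $t'$ and $a$. Hence $Q$ is finite. We
claim that, for $g \in G$ and $w \in \hat Y^*$,
\begin{equation}\label{eq_lift}
\begin{gathered}
w \text{ labels a path from $e$ to $g$ in } \hat\Gamma \\
\iff \ (g,w) \text{ labels a loop at $e$ in } Q .
\end{gathered}
\end{equation}

Given the path, multiply it by $e$. Its vertices then lie in $eS$, so we may
write them as $h_0t_0, \dots, h_mt_m$ with $h_k \in G$ and $t_k \in T$, taking
$h_0 = t_0 = t_m = e$ and $h_m = g$. Multiplying the $k$th edge, labelled $a_k$
say, by $h_{k-1}^{-1}$ shows that $Q$ has an edge from $t_{k-1}$ to $t_k$
labelled $(h_{k-1}^{-1}h_k, a_k)$. These labels have product $(g,w)$.
Conversely, given a loop $t_0, \dots, t_m$ at $e$ with edge labels $(g_k,a_k)$,
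multiply the edge of $\hat\Gamma$ from $t_{k-1}$ to $g_kt_k$ by
$eg_1 \cdots g_{k-1}$. The resulting edges form a path from $e$ to
$eg_1 \cdots g_m$ labelled $a_1 \dots a_m$. This proves \eqref{eq_lift}.

Any word in $Y^+$ representing $g \in G$ labels a path from $e$ to $g$, so by
\eqref{eq_lift} the finitely many group elements on the edges of $Q$ generate
$G$ as a monoid. Now replace each of them by a word over $X$ representing it,
and make $e$ the initial and only terminal vertex. By \eqref{eq_lift} with
$g = e$, the image of $W$ under this transducer is $\Lambda$.
\end{proof}

Since $C$ is regular, the two propositions together give
\cite[Theorem~5.5]{KambitesLoop}.

\begin{theorem}[Kambites]\label{thm_up}
The language $L$ is the Kleene closure of a rational transduction of $W$.
\end{theorem}

We can now deduce the main theorem, \cite[Theorem~5.6]{KambitesLoop}.

\begin{theorem}[Kambites]\label{thm_main}
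Suppose that rational transduction and Kleene closure preserve a family of
languages $\FamilyF$. For a finitely generated completely simple semigroup $S$,
the following conditions are equivalent, and do not depend on the finite
choices of generators:
\begin{itemize}
\item[(i)] $S$ has loop problem in $\FamilyF$;
\item[(ii)] every maximal subgroup of $S$ has loop problem in $\FamilyF$;
\item[(iii)] every maximal subgroup of $S$ has word problem in $\FamilyF$.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorems~\ref{thm_down} and~\ref{thm_up}, $L \in \FamilyF$ if and only if
$W \in \FamilyF$. Here $L$ depends only on $\tau$, and $W$ only on $e$ and
$\sigma$, all of which were arbitrary. So (i) and (iii) are equivalent and
independent of the choices. A maximal subgroup $G$ is itself a finitely
generated completely simple semigroup, and the same equivalence with $G$ in
place of $S$ shows that (ii) is equivalent to (iii).

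Loop problems with respect to monoid generators give nothing new. A completely
simple monoid is a group (take $e$ to be the identity), and the loop problem of
a group for $\sigma : X^* \to G$ is its word problem over $\hat X$, with
$\ol{x}$ representing $(x\sigma)^{-1}$.
\end{proof}

We have not needed \cite[Theorem~5.4]{KambitesLoop}, but it too has a brief
proof. It states that if $X \subseteq Y$ generates $G$ as a semigroup, then the
corresponding loop problem of $G$ is $L \cap \hat X^*$. One inclusion holds
because the loop automaton of $G$ is a subgraph of $\hat\Gamma$. For the other,
the map $S^1 \to G^1$ which fixes $1$ and sends $s \in S$ to $ese$ commutes
with right multiplication by $G$, and so preserves loops at $1$ labelled over
$\hat X$.

\section{Structural-Linguistic Correspondences}\label{sec_correspond}

The context-free languages are preserved by rational transduction and Kleene
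closure \cite{Berstel79}. By the theorem of Muller and Schupp \cite{Muller83},
as completed by Dunwoody \cite{Dunwoody85}, the word problem of a finitely
generated group is context-free precisely when the group has a free subgroup of
finite index. Just as in \cite{KambitesLoop}, these facts and
Theorem~\ref{thm_main} give the following.

\begin{theorem}[Kambites]\label{thm_cf}
The loop problem of a finitely generated completely simple semigroup is
context-free precisely when the maximal subgroups are virtually free.
\end{theorem}

We finish with a refinement, on which nothing above depends. Let $n$ be the
number of distinct right ideals $sS$ with $s \in S$, that is, the number of
$\mathscr{R}$-classes. It is finite, since each $sS$ equals $yS$ for some
$y \in Y$. Let $\#$ be a letter not in $X$.

\begin{theorem}\label{thm_sharp}
The loop problem $L$ is rationally equivalent to $(W\#)^n$.
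\end{theorem}
\begin{proof}
Write a word of $L$ as a product $w_1 \dots w_m$ of words from
$\Lambda \cap C$, with $m$ least possible. If $k < l$ and the first letters of
$w_k$ and $w_l$ generate the same right ideal, then $w_k \dots w_l$ lies in
$\Lambda \cap C$, contrary to minimality. So $m \leq n$, and $L = K^n$ where
$K = \Lambda \cap (C \cup \lbrace \epsilon \rbrace)$. By
Proposition~\ref{prop_quotient}, some transducer carries $W$ to $K$. Joining
$n$ copies of it in series, each followed by edges labelled $(\#,\epsilon)$,
gives one which carries $(W\#)^n$ to $L$.

For the converse, choose $s_1, \dots, s_n \in Se$ generating distinct right
ideals; this is possible because $seS = sS$. Let $v_k \in Y^+$ represent $s_k$,
and take $\varphi$ as in Theorem~\ref{thm_down}. For
$\xi_1, \dots, \xi_n \in X^*$ put $b_k = v_k(\xi_k\varphi)\ol{v_k}$. By
Lemma~\ref{lem_positive}, $b_k \in L$ if and only if $s_k(\xi_k\sigma) = s_k$.
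Since $s_ke = s_k$ and $es_k \in G$, this holds if and only if $\xi_k \in W$.

Suppose $b_1 \dots b_n$ labels a loop at $1$. Within a block $b_k$ no negative
letter is followed by a positive one, so the loop can visit $1$ only at the
ends of blocks. Between successive visits it reads a word $b_k \dots b_l$,
which lies in $C$ by the proof of Proposition~\ref{prop_base}. This forces
$s_kS = s_lS$, so $k = l$. Hence $b_1 \dots b_n \in L$ if and only if every
$b_k$ lies in $L$, that is, every $\xi_k$ lies in $W$. The pairs
$(b_1 \dots b_n, \ \xi_1\# \dots \xi_n\#)$ are those accepted by $n$
transducers like that of Theorem~\ref{thm_down}, joined in series and each
followed by an edge labelled $(\epsilon,\#)$. The resulting transducer carries
$L$ to $(W\#)^n$.
\end{proof}

Since $W\#$ is a rational transduction of $W$, we may use
Theorem~\ref{thm_sharp} in place of Theorem~\ref{thm_up} in the proof of
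Theorem~\ref{thm_main}.

\begin{corollary}
The conclusion of Theorem~\ref{thm_main} holds for every family of languages
preserved by rational transduction and concatenation.
\end{corollary}

\end{document}
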